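# CONVERGENCE, BIAS AND LIMIT DISTRIBUTION OF THE LOWESS ROBUSTNESS ITERATIONS

Claude

*Autonomous unpublished manuscript*

This paper gives a large-sample theory for Cleveland's robust LOWESS smoother, with its nearest-neighbor windows, tricube kernel, bisquare weights and global median scale. For symmetric errors and a preliminary fit that is uniformly close to the regression curve, we show that the iterations converge geometrically with probability tending to one, boundary points included. A linear representation is established uniformly in the number of iterations, and the limit distributions follow. LOWESS is not asymptotically equivalent to the local $M$-estimator: it has a different equivalent kernel, and under normal errors its bias is 29% larger. For errors of infinite variance, a fixed number of iterations does not improve the least squares rate, and we find the number needed to recover the rate $n^{-2/5}$. The convergence results are also extended to multivariate local polynomial fitting.

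**1. Introduction.** LOWESS (Cleveland [1]) is one of the standard ways to draw a curve through a scatterplot. It fits local lines, downweights observations with large residuals, and fits again. The R function `lowess` performs three such robustness iterations by default. In this paper we ask whether the iterations converge, what the distribution of the fit is, and how many iterations are needed.

Suppose that
$$Y_i=m(x_i)+\varepsilon_i,\qquad 0\le x_1<\cdots<x_n\le1. \tag{1.1}$$
Let $h_i$ be the $q$th smallest of the distances $|x_j-x_i|$, $j=1,\dots,n$, and let $W(u)=(1-|u|^3)_+^3$ and $w(u)=(1-u^2)_+^2$. Given a fit $v\in\mathbb R^n$, put $s(v)=\operatorname{median}_j|Y_j-v_j|$. The next fit $\Phi(v)$ has as its $i$th element the intercept obtained from
$$\min_{b_0,b_1}\sum_{j=1}^n\{Y_j-b_0-b_1(x_j-x_i)\}^2\,W\Big(\frac{x_j-x_i}{h_i}\Big)\,w\Big(\frac{Y_j-v_j}{6s(v)}\Big). \tag{1.2}$$
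The initial fit $\hat m^{(0)}$ omits the factor $w$, and $\hat m^{(t+1)}=\Phi(\hat m^{(t)})$.

The case $t=0$ is local linear regression and is well understood (Fan [4]). The theory of robust kernel smoothing has been developed for local $M$-estimators; see Härdle and Gasser [7], Tsybakov [13], Fan, Hu and Truong [5], Welsh [14] and the review by Salibian-Barrera [12]. Fan and Jiang [6] studied a one-step Newton version, and Kong, Linton and Xia [11] gave a uniform Bahadur representation. However, these results do not apply to (1.2). A local $M$-estimator at $x_i$ weights $Y_j$ by its residual from the line being fitted at $x_i$, so each location is a separate problem. LOWESS weights $Y_j$ by its residual from the fit at $x_j$, and this couples all $n$ local problems. We are not aware of a convergence theorem for (1.2), or of a limit distribution for any $t\ge1$.

The closest earlier work concerns reweighting in parametric regression. Dollinger and Staudte [3] derived a recursion for the influence functions of the iterates. He and Portnoy [8] showed that reweighted least squares retains the rate of its initial estimator; see also Welsh and Ronchetti [15]. Johansen and Nielsen [10] studied iterated skipping of outliers as a fixed point problem. The idea of linearizing the reweighting step comes from this literature. There, each step multiplies the previous estimation error by a scalar $\rho$. Here it multiplies the error by $\rho S$, where $S$ is the $n\times n$ smoother matrix. This matrix is not symmetric and its maximum norm exceeds one, so $\rho<1$ does not by itself imply stability.

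Section 2 resolves this difficulty and contains (i) a bound on the powers of $S$, (ii) convergence of the iterations, (iii) a representation uniform in $i$ and $t$, (iv) the asymptotic bias and variance and (v) a sharp iteration threshold for heavy tails. Section 3 treats multivariate fitting, and Section 4 gives numerical values. Proofs are in the Appendix.

**2. Asymptotic theory for LOWESS.** We write $m$ and $\varepsilon$ also for the vectors of the $m(x_i)$ and the $\varepsilon_i$. The symbol $\|\cdot\|$ denotes the maximum norm of a vector, or the maximum absolute row sum of a matrix.

CONDITIONS (A).

(A1) $q/\log n\to\infty$ and $q/n\to0$. For a continuous positive density $f$ on $[0,1]$,
$$\max_{|i-j|\le q}|nf(x_i)(x_j-x_i)-(j-i)|=o(q).$$

(A2) $m$ has a continuous second derivative on $[0,1]$.

(A3) The errors are i.i.d. and symmetric about zero. For some $\sigma>0$, the distribution function of $|\varepsilon_1|$ equals $1/2$ and has a positive derivative at $\sigma$.

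Condition (A1) holds for the quantile design of $f$. It also holds in probability for an ordered random sample from $f$ independent of the errors, in which case the results apply conditionally on the design. Condition (A3) requires neither moments nor unimodality.

Put $u_{ij}=(x_j-x_i)/h_i$, $X_{ij}=(1,u_{ij})^T$, $k_{ij}=W(u_{ij})/q$ and $M_i=\sum_jk_{ij}X_{ij}X_{ij}^T$. With $e_1$ the first unit vector, the smoother matrix and its bias vector are
$$S_{ij}=k_{ij}e_1^TM_i^{-1}X_{ij},\qquad b=Sm-m.$$
Define
$$\psi(e)=e\,w\Big(\frac e{6\sigma}\Big),\qquad a=Ew\Big(\frac{\varepsilon_1}{6\sigma}\Big),\qquad \rho=1-\frac{E\psi'(\varepsilon_1)}a. \tag{2.1}$$

We always have $0<\rho<1$. Indeed, with $u=e/(6\sigma)$,
$$g(e):=w(u)-\psi'(e)=4u^2(1-u^2)_+$$
has positive expectation $a\rho$. Also, $\psi'(e)=(1-u^2)_+(1-5u^2)$ is at least $1085/1296$ for $|e|\le\sigma$ and at least $-4/5$ everywhere. Hence $E\psi'(\varepsilon_1)\ge1085/2592-2/5>0$. This calculation is not new; we recall it from the literature on the biweight (see Hoaglin, Mosteller and Tukey [9]).

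2.1. *Powers of the smoother matrix.* Under (A3), $\rho$ can exceed $0.96$, while the first row of $S$ has absolute sum about $1.56$. Thus $\rho\|S\|$ may exceed one. We control the powers of $S$ through a continuous version of the smoother.

For $L\ge4$ and $z\in[0,L]$, let $H(z)=\max\{1,\,2-z,\,2-L+z\}$. Define $T\phi(z)$ as the value at $z$ of the least squares line fitted to $\phi$ on $[0,L]$ with weight $W\{(\cdot-z)/H(z)\}$.

THEOREM 1. (a) *The operator $T$ maps nondecreasing continuous functions to nondecreasing functions.*

(b) *Under* (A1), *there is an absolute constant $C_0$ such that $\|S^k\|\le C_0k+o(1)$ for every fixed $k\ge1$. Consequently, for any $0<\rho<\lambda<1$ there is a constant $C$ such that, for all large $n$,*
$$\rho^k\|S^k\|\le C\lambda^k\qquad\text{for all }k\ge0. \tag{2.2}$$

Part (a) holds even though the local linear weights take negative values near the endpoints.

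2.2. *Convergence and a uniform representation.* Let $\boldsymbol\psi=(\psi(\varepsilon_1),\dots,\psi(\varepsilon_n))^T$ and $\eta=b+S\boldsymbol\psi/a$. The linear approximation to the iterations is
$$\ell_0=b+S\varepsilon,\qquad \ell_{t+1}=\eta+\rho S\ell_t,\qquad \ell_\infty=(I-\rho S)^{-1}\eta. \tag{2.3}$$
With $\mathcal N_i=\{j:|j-i|\le2q\}$, put
$$\delta_n=\Big(\frac{\log n}q\Big)^{1/2}+\Big(\frac qn\Big)^2,\qquad D_{n,i}=\frac1q\Big(\log n\sum_{j\in\mathcal N_i}\varepsilon_j^2\Big)^{1/2},\qquad D_n=\max_iD_{n,i}.$$

THEOREM 2. *Assume Conditions* (A) *and fix $\lambda\in(\rho,1)$. There are constants $r_0,C>0$ such that the following hold with probability tending to one.*

(a) *The map $\Phi$ has exactly one fixed point $\hat m^{(\infty)}$ within distance $r_0$ of $m$. For every $v$ with $\|v-m\|\le r_0$, all iterates are well defined and*
$$\|\Phi^t(v)-\hat m^{(\infty)}\|\le C\lambda^t\|v-\hat m^{(\infty)}\|,\qquad t\ge0.$$

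(b) $\|\hat m^{(\infty)}-m-\ell_\infty\|\le C\delta_n^2$.

(c) *If $D_n\to0$ in probability, then $\|\hat m^{(0)}-m\|\le r_0$, so that $\hat m^{(t)}\to\hat m^{(\infty)}$. Moreover, for all $t\ge0$ simultaneously,*
$$\|\hat m^{(t)}-m-\ell_t\|\le C(\delta_n^2+\lambda^tD_n^2). \tag{2.4}$$

Parts (a) and (b) need no moments and apply to any uniformly consistent starting fit. The condition in (c) serves only to control the least squares start. If $E|\varepsilon_1|^\alpha<\infty$ with $\alpha\le2$, then $(\sum_j\varepsilon_j^2)^{1/2}\le(\sum_j|\varepsilon_j|^\alpha)^{1/\alpha}$ gives
$$D_n=O_P\{n^{1/\alpha}(\log n)^{1/2}/q\}. \tag{2.5}$$
For the usual order $q\asymp n^{4/5}$, any moment of order above $5/4$ therefore suffices.

2.3. *Asymptotic bias and variance.* In the rest of this section, $i=i_n$ satisfies $x_i\to x$ and $\min(i,n-i)/q\to\infty$. The effective bandwidth is $h=q/\{2nf(x)\}$. Let $K=70W/81$ be the normalized tricube kernel, $\mu_2=35/243$ its second moment and $K^{*k}$ its $k$-fold convolution. For finite $t$, define $P_t=\sum_{k=1}^t\rho^{k-1}K^{*k}$ and
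$$\beta_t=\frac{\mu_2m''(x)}2\sum_{k=0}^t\rho^k,\qquad V_t=\int E\Big\{P_t(z)\frac{\psi(\varepsilon_1)}a+\rho^tK^{*(t+1)}(z)\varepsilon_1\Big\}^2dz.$$
For $t=\infty$, define $K_\rho=(1-\rho)\sum_{k\ge1}\rho^{k-1}K^{*k}$ and
$$\beta_\infty=\frac{\mu_2m''(x)}{2(1-\rho)},\qquad V_\infty=\frac{E\psi^2(\varepsilon_1)}{\{E\psi'(\varepsilon_1)\}^2}\int K_\rho^2. \tag{2.6}$$

THEOREM 3. *Assume Conditions* (A) *and $q=O(n^{4/5})$. Then*
$$(q/2)^{1/2}\{\hat m^{(t)}_i-m(x_i)-\beta_th^2\}\xrightarrow{d}N(0,V_t) \tag{2.7}$$
*in each of the following cases:*

(a) *$t$ is fixed and finite, $E\varepsilon_1^2<\infty$ and $(n\log n)^{2/3}=o(q)$;*

(b) *$t=\infty$ and $(\log n)^2=o(q)$.*

For comparison, the local linear $M$-estimator with score $\psi$ has bias $\mu_2m''(x)h^2/2$, and its variance is given by (2.6) with $K$ in place of $K_\rho$ (Fan, Hu and Truong [5]). The Fourier transform of $K_\rho$ is $(1-\rho)\hat K/(1-\rho\hat K)$, and $\hat K$ is real and below one away from the origin. Hence $\int K_\rho^2<\int K^2$. The fully iterated LOWESS fit thus has strictly smaller variance than the local $M$-estimator, and its bias is multiplied by $1/(1-\rho)$. The two are not asymptotically equivalent for any error law satisfying (A3).

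2.4. *The number of iterations under heavy tails.* The least squares term $\rho^tS^{t+1}\varepsilon$ remains in $\ell_t$ for every finite $t$. The next theorem describes its effect when the variance is infinite.

THEOREM 4. *Assume Conditions* (A) *and $q\asymp n^{4/5}$. Suppose that $1-E\cos(y\varepsilon_1)\sim|\kappa y|^\alpha$ as $y\to0$, where $\kappa>0$ and $5/4<\alpha<2$. Let $Z$ have characteristic function $\exp(-|y|^\alpha)$, and put*
$$\tau^*=\frac{2(2-\alpha)}{5\alpha\log(1/\rho)}.$$

(a) *For fixed $t$,*
$$(q/2)^{1-1/\alpha}\{\hat m_i^{(t)}-m(x_i)\}\xrightarrow{d}\kappa\rho^t\Big\{\int(K^{*(t+1)})^\alpha\Big\}^{1/\alpha}Z.$$

(b) *If $\limsup t_n/\log n<\tau^*$, then $n^{2/5}|\hat m_i^{(t_n)}-m(x_i)|\to\infty$ in probability.*

(c) *If $\liminf t_n/\log n>\tau^*$, then $\hat m_i^{(t_n)}$ satisfies* (2.7) *with $\beta_\infty$ and $V_\infty$.*

A fixed number of iterations therefore improves only the constant in the least squares error. The rate $n^{-2/5}$ is recovered after about $\tau^*\log n$ iterations.

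**3. Extension to multivariate local polynomial fitting.** We now consider the robust version of LOESS (Cleveland and Devlin [2]). The $x_j$ are distinct points in a Euclidean space of fixed dimension, and polynomials of a fixed degree replace the lines in (1.2). Let $k_{ij}=W(|u_{ij}|)/q$, and let $X_{ij}$ be the vector of monomials in $u_{ij}$, with first element one. The definitions of $M_i$, $S$, $b$ and $\ell_t$ are unchanged.

CONDITIONS (B).

(B1) $q/\log n\to\infty$, and the eigenvalues of the $M_i$ are uniformly bounded away from zero. There are sets $\mathcal N_i$, uniformly of size $O(q)$, that contain every $l$ for which $k_{ij}k_{jl}>0$ for some $j$.

(B2) For each $i$ there is a polynomial $Q_i$ of the fitted degree with $Q_i(x_i)=m(x_i)$, such that $r_{ij}=m(x_j)-Q_i(x_j)$ satisfies $|r_{ij}|\le\bar r_n$ whenever $k_{ij}>0$. Here $\bar r_n\to0$.

(B3) For some fixed $k$, $\limsup_n\rho^k\|S^k\|<1$.

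THEOREM 5. *Under Conditions* (A3) *and* (B), *the conclusions of Theorem 2 hold for some $\lambda\in(0,1)$, with $\delta_n=(\log n/q)^{1/2}+\bar r_n$.*

Condition (B3) involves only $\rho$ and the design. Under normal errors it holds whenever $\|S\|\le4.4$. Theorem 1 shows that it is automatic for univariate LOWESS.

**4. Numerical values.** With $u=\varepsilon_1/(6\sigma)$, we have $\rho=4E\{u^2(1-u^2)_+\}/E\{(1-u^2)_+^2\}$. Table 1 evaluates this expression and the factor $1+\rho+\cdots+\rho^t$ by which the iterations multiply the local linear bias. Three iterations already produce nearly all of the increase.

TABLE 1
*Bias relative to local linear regression with the same window*

| Errors | $\rho$ | $t=1$ | $t=3$ | $t=\infty$ |
|---|---|---|---|---|
| Uniform | 0.149 | 1.149 | 1.174 | 1.175 |
| Normal | 0.224 | 1.224 | 1.286 | 1.289 |
| Laplace | 0.280 | 1.280 | 1.380 | 1.388 |

**5. Discussion.** To first order, each robustness iteration smooths the previous estimation error once more and returns a fraction $\rho$ of it to the fit. This accounts for the wider equivalent kernel, the larger bias and the slow removal of the least squares start. Bandwidth formulas and standard errors for the iterated fit should accordingly be based on (2.6).

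The convergence statements hold with probability tending to one and are not claimed for every data set. We have not treated asymmetric errors or spans $q/n$ that stay fixed. We have also not treated the least squares start when $D_n$ does not tend to zero, as with Cauchy errors. In that case Theorem 2(a) and (b) still apply to a uniformly consistent robust start.

## APPENDIX

Throughout, $C$ and the constants in $O(\cdot)$ do not depend on $n$, on observation indices or on the iteration number, unless stated otherwise. We write $\delta=\delta_n$ and $N=q/2$.

The proof of Theorem 1 needs an inequality for the truncated tricube density. For $0\le\theta<1$, let $I_j=\int_{-\theta}^1(u+\theta)^jW(u)\,du$. Let $\mu$ and $v$ be the mean and variance of the density $\pi=W/I_0$ on $[-\theta,1]$, and put
$$I_*=\mu I_0=\int_\theta^1uW(u)\,du>0.$$
At $\theta=0$ we have $I_0=81/140$, $I_1=I_*=81/440$ and $I_2=1/12$.

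LEMMA A.1. *Let $\gamma=(1+\theta)\pi(-\theta)\{1+\mu(\theta+\mu)/v\}$. Then $\gamma(\theta+\mu)\ge5\mu$.*

PROOF. In this proof $W=W(\theta)$, and primes denote derivatives in $\theta$. Then $I_0'=W$, $I_1'=I_0$, $I_2'=2I_1$ and $W'\le0$. The functions
$$G_1=I_0^2-WI_1,\qquad G_2=I_0I_1-WI_2,\qquad G_3=3I_1^2-2I_0I_2$$
are positive at zero, and
$$G_1'=WI_0-W'I_1,\qquad G_2'=G_1-W'I_2,\qquad G_3'=2G_2.$$
Hence all three are positive. Since $\theta+\mu=I_1/I_0$, positivity of $G_3$ gives $v\le(\theta+\mu)^2/2$.

Next, $W-5I_*$ equals $7/88$ at zero and vanishes at one. Its derivative $\theta W\{5-9\theta/(1-\theta^3)\}$ changes sign once, from positive to negative. Thus $W\ge5I_*=5\mu I_0$. The two bounds give
$$\frac{\gamma(\theta+\mu)}\mu\ge\frac{(1+\theta)W(\theta+3\mu)}{\mu I_0}\ge5\theta(1+\theta)+\frac{3(1+\theta)W}{I_0},$$
where $W$ multiplies $\theta+3\mu$ in the middle expression. It remains to show that $3(1+\theta)W\ge5I_0(1-\theta-\theta^2)$.

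This is clear if $\theta+\theta^2\ge1$. Otherwise $\theta<2/3$. Using $W\ge1-3\theta^3$ and $5I_0\le3+5\theta$, the difference of the two sides is at least
$$3(1+\theta)(1-3\theta^3)-(3+5\theta)(1-\theta-\theta^2)=\theta+\theta^2(8-4\theta-9\theta^2)\ge0.\qquad\square$$

PROOF OF THEOREM 1. For part (a), $T$ reproduces constants, so it suffices to consider $\phi=1\{\cdot>y\}$. The function $T\phi$ is continuous. On $[1,L-1]$ it equals $K*\phi$ and is nondecreasing. By reflection, only $0\le z<1$ and $0<y<2$ remain.

Put $\theta=z/(2-z)$, which increases with $z$, and $u=y(1+\theta)/2-\theta$. Rescaling the window to $[-\theta,1]$ gives $T\phi(z)=\int_u^1l_\theta$, where
$$l_\theta(u)=W(u)e_1^TM(\theta)^{-1}(1,u)^T,\qquad M(\theta)=\int_{-\theta}^1(1,u)^T(1,u)W(u)\,du.$$
Define
$$c_1=\frac\mu v,\quad c_2=\frac{\theta+\mu}v,\quad p(u)=1-c_1(u-\mu),\quad\tilde p(u)=1-c_2(u-\mu).$$
Then $l_\theta=\pi p$ and $\gamma=(1+\theta)l_\theta(-\theta)$. Differentiating the inverse matrix gives $\partial_\theta l_\theta=-l_\theta(-\theta)\pi\tilde p$. Since $du/d\theta=-(1-u)/(1+\theta)$,
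$$(1+\theta)\frac d{d\theta}T\phi=\Delta(u):=(1-u)\pi(u)p(u)-\gamma\int_u^1\pi\tilde p.$$
Because $\int_{-\theta}^1\pi\tilde p=1$, we have $\Delta(-\theta)=\Delta(1)=0$.

Let $\chi(u)=-(1-u)W'(u)/W(u)$. It equals $9u^2/(1+u+u^2)$ for $u\ge0$ and $-9u^2(1-u)/(1+u^3)$ for $u<0$. Thus $\chi$ is increasing and at most $3$. Differentiation in $u$ gives $\Delta'=\pi Q$, where
$$Q=-(1+\chi)p-c_1(1-u)+\gamma\tilde p,\qquad Q'=-\chi'p+c_1(2+\chi)-\gamma c_2.$$
Lemma A.1 states that $\gamma c_2\ge5c_1$. On the initial interval where $p\ge0$, it follows that $Q'\le0$. Where $p<0$, the inequality $c_2\ge c_1$ gives $\tilde p\le(c_2/c_1)p$, and hence $Q\le4|p|-5|p|<0$. Therefore $\Delta'$ changes sign at most once, from positive to negative. This proves $\Delta\ge0$, and (a) follows.

For part (b), the kernel $T(z,y)$ is bounded and Lipschitz uniformly in $L$, and it vanishes for $|z-y|\ge2$. If $|\phi|\le1$, then $T\phi$ is bounded and Lipschitz with absolute constants.

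If $\phi$ has Lipschitz constant $c$, then $cz\pm\phi(z)$ are nondecreasing. Since $T$ reproduces linear functions, part (a) shows that $T\phi$ also has Lipschitz constant at most $c$. Moreover, $|T\phi-\phi|\le Cc$. Telescoping now gives
$$\sup_z\int|T^k(z,y)|\,dy\le C_0k.$$

Take $L=n/N$ and $z_i=i/N$. By (A1), uniformly for $|j-i|\le q$,
$$h_i=\frac N{nf(x_i)}\{H(z_i)+o(1)\},\qquad u_{ij}=\frac{z_j-z_i}{H(z_i)}+o(1). \tag{A.1}$$
The sums defining $M_i$ are therefore Riemann sums, and their eigenvalues are bounded away from zero. Also, $S_{ij}=N^{-1}\{T(z_i,z_j)+o(1)\}$. By induction, for each fixed $k$,
$$(S^k)_{ij}=N^{-1}\{T^k(z_i,z_j)+o(1)\} \tag{A.2}$$
uniformly in $i,j$, and $(S^k)_{ij}=0$ for $|i-j|>kq$. This proves the first assertion of (b). For (2.2), choose $k$ with $\rho^k(C_0k+1)\le\lambda^k$ and use submultiplicativity. $\square$

By (A.1) and Theorem 1, Conditions (A) imply Conditions (B), with $Q_i$ the tangent line and $\bar r_n=C(q/n)^2$. We next work under (A3), (B1) and (B2). Each row of $S$ has at most $q$ nonzero entries, each $O(1/q)$, and $b_i=\sum_jS_{ij}r_{ij}$. Write
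$$\Psi(d)=\Phi(m+d)-m,\qquad |d|_i=\max\{|d_j|:k_{ij}>0\},$$
$$\Xi=\operatorname{diag}\{g(\varepsilon_j)/a-\rho\},\qquad J=S\operatorname{diag}\{g(\varepsilon_j)/a\}=\rho S+S\Xi.$$

LEMMA A.2. *There is $r_1>0$ such that, with probability tending to one, $\Psi$ is well defined on $\|d\|\le r_1$ and the following hold for all $i$ and all $d,d'$ in this ball:*
$$|\Psi(d)_i-\eta_i-(Jd)_i|\le C(\delta+\|d\|)(\delta+|d|_i), \tag{A.3}$$
$$\|\Psi(d)-\Psi(d')-J(d-d')\|\le C(\delta+\|d\|+\|d'\|)\|d-d'\|, \tag{A.4}$$
$$\|\eta\|+\|S\Xi S\|\le C\delta,\qquad\|S\Xi b\|+\|S\Xi\eta\|\le C\delta^2, \tag{A.5}$$
$$|(S\varepsilon)_i|\le CD_{n,i},\qquad|(S\Xi S\varepsilon)_i|\le C\delta D_{n,i}. \tag{A.6}$$

PROOF. The diagonal entries of $\Xi$ are independent, bounded and centered. Hoeffding's inequality and a union bound give, with probability tending to one,
$$\max_{i,l}|(S\Xi S)_{il}|\le C\delta/q,\qquad\|S\Xi b\|\le C\delta^2,\qquad\|S\boldsymbol\psi\|\le C\delta.$$
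Row $i$ of $S\Xi S$ is supported in $\mathcal N_i$, so $\|S\Xi S\|\le C\delta$.

Now condition on $|\varepsilon_1|,\dots,|\varepsilon_n|$. This fixes $\Xi$, because $g$ is even, and the signs of the nonzero errors remain independent and symmetric. Hoeffding's inequality for these signs gives (A.6) and $\|S\Xi S\boldsymbol\psi\|\le C\delta^2$. Thus (A.5) also holds.

For the expansion, treat the scale as a free variable $s$. Put $\omega_j=w\{(\varepsilon_j-d_j)/(6s)\}$ and
$$A_i(d,s)=\sum_jk_{ij}X_{ij}X_{ij}^T\omega_j,\qquad B_i(d,s)=\sum_jk_{ij}X_{ij}(\varepsilon_j+r_{ij})\omega_j.$$
Polynomial reproduction shows that $\Psi(d)_i=F_i(d,\tilde s(d))$, where
$$F_i=e_1^TA_i^{-1}B_i,\qquad\tilde s(d)=\operatorname{median}_j|\varepsilon_j-d_j|.$$
The median is 1-Lipschitz in the maximum norm, and $\tilde s(0)=\sigma+O_P(n^{-1/2})$ by (A3). We may therefore assume that $|\tilde s(d)-\sigma|\le\delta+\|d\|$.

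For $|d_j|\le\sigma$ and $|s-\sigma|\le\sigma/2$, the weight $\omega_j$ vanishes when $|\varepsilon_j|>10\sigma$. Hence $\omega_j$ and $\varepsilon_j\omega_j$, together with their first derivatives in $(d_j,s)$, are bounded and Lipschitz in $(d_j,s)$, uniformly in $\varepsilon_j$. At $d=0$, both $\varepsilon_j\omega_j$ and its $s$-derivative are odd functions of $\varepsilon_j$, and so have mean zero. Apply Hoeffding's inequality on a grid of $n$ values of $s$, and use the Lipschitz property between grid points. With probability tending to one, uniformly in $i$ and $s$,
$$A_i(0,\sigma)=aM_i+O(\delta),\qquad B_i(0,s)=O(\delta),\qquad\partial_sB_i(0,s)=O(\delta),$$
$$B_i(0,\sigma)=\sum_jk_{ij}X_{ij}\{\psi(\varepsilon_j)+ar_{ij}\}+O(\delta^2).$$
In particular, $F_i(0,\sigma)=\eta_i+O(\delta^2)$.

Let $\zeta=\delta+\|d\|+|s-\sigma|$. Then $A_i(d,s)=aM_i+O(\zeta)$, which has a bounded inverse when $\zeta$ is small. The vectors $B_i$ and $\partial_sB_i$ are $O(\delta+|d|_i)$. The derivative of $\varepsilon_j\omega_j$ in $d_j$ at $(0,\sigma)$ is $g(\varepsilon_j)$, so
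$$\partial_{d_j}B_i=k_{ij}\{X_{ij}g(\varepsilon_j)+O(\zeta)\}.$$
Also, $\partial_{d_j}A_i=O(k_{ij})$ and $\partial_sA_i=O(1)$. Substitution into $\partial F_i=e_1^TA_i^{-1}\{\partial B_i-(\partial A_i)A_i^{-1}B_i\}$ gives
$$\partial_{d_j}F_i=J_{ij}+O(\zeta k_{ij}),\qquad\partial_sF_i=O(\delta+|d|_i).$$
Integration along the segment from $(0,\sigma)$ to $(d,\tilde s(d))$ proves (A.3). Integration from $(d',\tilde s(d'))$ to $(d,\tilde s(d))$ proves (A.4). $\square$

PROOF OF THEOREMS 2 AND 5. Choose $\lambda_1<\lambda_0<\lambda<1$ such that $\|(\rho S)^k\|\le C\lambda_1^k$ for all $k$ and all large $n$. Condition (B3) permits such a choice. Under Conditions (A), Theorem 1 permits any $\lambda>\rho$. We work on the event of Lemma A.2.

By (A.5),
$$J^2-\rho SJ=S\Xi S\operatorname{diag}\{g(\varepsilon_j)/a\}$$
has norm $O(\delta)$. Since $\|J\|\le C$, induction gives $\|J^{k+1}-(\rho S)^kJ\|=O(\delta)$ for each fixed $k$. For a sufficiently large fixed $k$, it follows that $\|J^{k+1}\|\le\lambda_0^{k+1}$ for all large $n$. Therefore
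$$\|J^k\|\le C\lambda_0^k\qquad\text{for all }k\ge0. \tag{A.7}$$

Define $\|d\|_*=\sup_{k\ge0}\lambda_0^{-k}\|J^kd\|$. Then $\|d\|\le\|d\|_*\le C\|d\|$ and $\|Jd\|_*\le\lambda_0\|d\|_*$. By (A.4), $\Psi$ is a contraction with factor $\lambda$ on a $\|\cdot\|_*$-ball $\mathcal B$ about zero of small fixed radius. Since $\Psi(0)=O(\delta)$, it maps $\mathcal B$ into itself for large $n$. The contraction theorem proves (a), with $\|\hat m^{(\infty)}-m\|\le C\delta$.

Next, $\|\ell_\infty\|\le C\delta$, and (A.5) gives
$$S\Xi\ell_\infty=S\Xi\eta+\rho S\Xi S\ell_\infty=O(\delta^2).$$
Thus $\|\Psi(\ell_\infty)-\ell_\infty\|\le C\delta^2$ by (A.3). The contraction property proves (b).

For (c), put $d_t=\hat m^{(t)}-m$, so that $d_0=\ell_0$. By (2.3) and (A.6), $\|\ell_t\|\le C(\delta+\lambda_0^tD_n)$. Hence all $\ell_t$ and $d_t$ lie in $\mathcal B$ when $D_n$ is small. We also have
$$S\Xi\ell_0=S\Xi b+S\Xi S\varepsilon,\qquad S\Xi\ell_t=S\Xi\eta+\rho S\Xi S\ell_{t-1}\quad(t\ge1). \tag{A.8}$$
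It follows that $\|S\Xi\ell_t\|\le C\delta(\delta+\lambda_0^tD_n)$. By (A.3),
$$\|\Psi(\ell_t)-\ell_{t+1}\|\le C(\delta+\lambda_0^tD_n)^2.$$
Consequently,
$$\|d_{t+1}-\ell_{t+1}\|_*\le\lambda\|d_t-\ell_t\|_*+C(\delta^2+\lambda_0^{2t}D_n^2).$$
Summing this recursion, with $\lambda_0^2<\lambda$, proves (2.4). $\square$

PROOF OF THEOREM 3. In both cases $\delta^2=o(q^{-1/2})$ and $h^2=O(q^{-1/2})$. In case (a), (2.5) also gives $D_n^2=o_P(q^{-1/2})$. By Theorem 2, it suffices to study the $i$th element of $\ell_t$. For finite $t$,
$$\ell_t=\sum_{k=0}^t\rho^kS^kb+\frac1a\sum_{k=1}^t\rho^{k-1}S^k\boldsymbol\psi+\rho^tS^{t+1}\varepsilon. \tag{A.9}$$
Since $i$ is an interior index, (A.2) becomes
$$(S^k)_{ij}=N^{-1}\{K^{*k}(z_j-z_i)+o(1)\}. \tag{A.10}$$

Taylor's theorem and (A.1) give $b_j=\mu_2m''(x)h^2/2+o(h^2)$, uniformly for $j$ within any fixed multiple of $q$ from $i$. The rows of $S^k$ sum to one. The first sum in (A.9) therefore contributes $\beta_th^2+o(h^2)$.

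The other terms are linear in the i.i.d. centered pairs $(\psi(\varepsilon_j),\varepsilon_j)$, with $O(q)$ nonzero coefficients of size $O(1/q)$. By (A.10), their variance is $N^{-1}\{V_t+o(1)\}$. The Lindeberg theorem proves (a).

For $t=\infty$, the last term of (A.9) is absent and the sums are infinite. We have
$$\max_j|(S^k)_{ij}|\le C\|S^{k-1}\|/q. \tag{A.11}$$
By (2.2), the Euclidean norm of row $i$ of $\rho^kS^k$ is then at most $C\lambda^kq^{-1/2}$. The terms with $k>k_0$ thus contribute at most $C\lambda^{k_0}q^{-1/2}$ to both the mean and the standard deviation. Apply the preceding argument to the terms with $k\le k_0$, which involve only the bounded variables $\psi(\varepsilon_j)$, and let $k_0\to\infty$. The identity $a(1-\rho)=E\psi'(\varepsilon_1)$ gives (2.6). $\square$

PROOF OF THEOREM 4. The assumption on the characteristic function implies $P(|\varepsilon_1|>y)=O(y^{-\alpha})$. Hence all moments of order below $\alpha$ are finite. Fix $0<c<4/5-1/\alpha$. By (2.5), $\delta+D_n\le n^{-c}$ with probability tending to one.

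Choose $\bar t=\lceil\tau_0\log n\rceil$, with $\tau_0>\tau^*$ so large that $\{(1+\rho)/2\}^{\bar t}\le n^{-2/5}$. Theorem 2(a) gives
$$\sup_{t\ge\bar t}\|\hat m^{(t)}-\hat m^{(\infty)}\|=o_P(n^{-2/5}).$$
By Theorem 3(b) and a subsequence argument, it remains to consider $t\le\bar t$.

Put $\nu=q^{1/\alpha-1}$ and $\Lambda=\nu n^{c/8}$. Choose $\lambda>\rho$ so close to $\rho$ that $(\lambda/\rho)^{\bar t}\le Cn^{c/8}$. For a vector $v$, let
$$|v|_{[k]}=\max\{|v_j|:|j-i|\le kq\}.$$
Only $O(q\log n)$ errors enter the quantities $D_{n,j}$ with $|j-i|\le(\bar t+2)q$. The argument for (2.5), with a moment of order close to $\alpha$, shows that these quantities are all at most $\Lambda$ with probability tending to one.

Put $y_k=\delta+\lambda^k\Lambda$. Both $S^k$ and $J^k$ vanish more than $kq$ places from the diagonal. Hence (2.2), (A.5), (A.6) and (A.8) give, for $k\le\bar t$,
$$|\ell_k|_{[\bar t+2-k]}\le Cy_k,\qquad|S\Xi\ell_k|_{[\bar t-k]}\le C\delta y_k.$$
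Let $R_k=\Psi(d_k)-\eta-Jd_k$ and $E_k=|d_k-\ell_k|_{[\bar t-k]}$. Since $\|d_k\|\le Cn^{-c}$, (A.3) gives $|R_k|_{[\bar t-k-1]}\le Cn^{-c}(y_k+E_k)$ for $k<\bar t$. The identity
$$d_k-\ell_k=\sum_{j<k}J^{k-1-j}(S\Xi\ell_j+R_j)$$
and (A.7) then yield
$$E_k\le Cn^{-c}\sum_{j<k}\lambda^{k-1-j}(y_j+E_j).$$
If $E_j\le y_j$ for all $j<k$, the right-hand side is at most $Cn^{-c}\bar t\,y_k$, which is at most $y_k$ for large $n$. By induction from $E_0=0$,
$$E_t\le Cn^{-c}\bar t\,y_t\le n^{-c/2}(\delta+\rho^t\nu),\qquad t\le\bar t.$$
Since $\ell_t-\ell_\infty=(\rho S)^t(\ell_0-\ell_\infty)$, we obtain
$$\hat m_i^{(t)}-m(x_i)=(\ell_\infty)_i+\rho^t(S^{t+1}\varepsilon)_i+O_P\{\lambda^t\delta+n^{-c/2}(\delta+\rho^t\nu)\}. \tag{A.12}$$

It remains to evaluate the second term. Let $G_t=\{\sum_j|(S^{t+1})_{ij}|^\alpha\}^{1/\alpha}$. Since (2.2) holds for every $\lambda>\rho$, we have $\|S^k\|\le n^{o(1)}$ uniformly for $k\le\bar t+1$. By (A.11), the entries of $S^{t+1}$ are at most $n^{o(1)}/q$ in absolute value. Row $i$ sums to one and has $O(q\log n)$ nonzero entries. Hölder's inequality therefore gives
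$$\frac\nu{C\log n}\le G_t\le\nu n^{o(1)},\qquad\frac{\max_j|(S^{t+1})_{ij}|}{G_t}\to0.$$
Multiplying characteristic functions now shows that
$$(S^{t+1}\varepsilon)_i/G_t\xrightarrow{d}\kappa Z \tag{A.13}$$
along any sequence $t=t_n\le\bar t$.

For fixed $t$, (A.10) gives $N^{1-1/\alpha}G_t\to\{\int(K^{*(t+1)})^\alpha\}^{1/\alpha}$. As $\|\ell_\infty\|=O_P(\delta)$ and $\delta=o(\nu)$, (a) follows from (A.12) and (A.13).

Finally, $\delta=n^{-2/5+o(1)}$ and
$$n^{2/5}\rho^t\nu\asymp\exp\{(\tau^*\log n-t)\log(1/\rho)\}.$$
In case (b), this expression grows at least as a positive power of $n$. The second term of (A.12) then dominates the others, and (b) follows because $Z$ has no atom at zero. In case (c), this expression and $\lambda^t$ both decay as powers of $n$. The right-hand side of (A.12) is then $(\ell_\infty)_i+o_P(n^{-2/5})$, and the proof of Theorem 3(b) gives the normal limit. $\square$
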